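\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qu}{\mathbf{Q}}
\newcommand{\zet}{\mathbf{Z}}
\newcommand{\ce}{\mathbf{C}}
\newcommand{\disc}{\operatorname{disc}}
\begin{document}
\title{Small Galois groups and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dietmann proved that a subgroup $G$ of index $m$ in $S_n$ is the Galois group of only $O_{n,\epsilon}(H^{n-1+1/m+\epsilon})$ monic integer polynomials of degree $n$ and height at most $H$. We give a short self-contained proof, with $\log H$ in place of $H^\epsilon$. It rests on one application of the pigeonhole principle and uses nothing about $G$ except its order.
\end{abstract}
\maketitle

\section{Introduction}
A random integer polynomial of degree $n$ is unlikely to have a Galois group other than $S_n$. To measure how unlikely, for a subgroup $G$ of $S_n$ write $N_n(H;G)$ for the number of polynomials
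\[
  X^n+a_1X^{n-1}+\ldots+a_n \qquad (a_i\in\zet,\ |a_i|\le H)
\]
with Galois group $G$ over $\qu$. Van der Waerden \cite{W} gave a quantitative form of the statement $N_n(H;G)=o(H^n)$ for $G\ne S_n$, and Gallagher \cite{G} obtained the bound $O_n(H^{n-1/2}\log H)$ from the large sieve. Dietmann \cite[Theorem 1]{D} found the bound $O_{n,\epsilon}(H^{n-1+1/m+\epsilon})$, which improves with the index $m$ of $G$. Our purpose is to give a simple proof of his theorem, in the following slightly sharper form.

\begin{theorem}
\label{main}
Let $n$ be a positive integer and $G$ a subgroup of $S_n$ of index $m$. Then for $H\ge 2$ we have
\[
  N_n(H;G)\ll_n H^{n-1+1/m}\log H.
\]
\end{theorem}

The interest lies in the proof, since the estimate itself is known. Dietmann combines a theorem of Hering, a Galois resolvent for $G$, and the bound of Browning and Heath-Brown \cite{BH} for points on a curve in a lopsided box. The resolvent has to be irreducible, which takes some work to guarantee; see Castillo and Dietmann \cite[\S2]{CD}. Resolvents and bounds for points on curves also underlie the versions over number fields of Paredes and Sasyk \cite{PS} and Viglino \cite{V}, where $H^\epsilon$ becomes a power of $\log H$.

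For $n\ge3$ and $G\ne S_n$, Bhargava \cite{B1} proved the stronger bound $O_n(H^{n-1})$, and for transitive $G$ still better bounds have been announced (see \cite{BP26} and the references there). The short argument for $O_{n,\epsilon}(H^{n-1+\epsilon})$ in \cite{B2} quotes separate theorems for intransitive groups, for imprimitive groups and for $n\le4$. It then distinguishes three cases according to ramification, and needs Schmidt's bound for the number of number fields, the count of quintic fields, and a bound for the number of polynomials defining a given field.

The proof below treats all groups alike. It needs no resolvent, no theorem on points on curves, and no count of number fields. We fix $a_1,\ldots,a_{n-1}$, replace $a_n$ by a variable $t$, and work in the ring $A$ generated by all the roots. By the pigeonhole principle we find elements of $A$ whose values at $t=a_n$ are divisible by a large power of a prime, yet smaller than that power, and hence zero. The number of coefficients at our disposal is governed by the rank $n!$ of $A$ over $\zet[t]$. The number of congruences to be met is governed by the rank $|G|$ over $\zet$ of the ring generated by the roots at $t=a_n$. The ratio of these ranks is the exponent $1/m$.

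Several of these ideas are borrowed. Varying only $a_n$ is the first step in \cite{D}. Using one auxiliary function for each residue class, modulo one of a few primes, is the plan of Heath-Brown's $p$-adic form \cite{HB} of the Bombieri--Pila method \cite{BP}; auxiliary functions of logarithmic degree occur for example in \cite{Wa}. Forcing a small element of a high power of an ideal to vanish is the device of Coppersmith \cite{Co} and Howgrave-Graham \cite{HG}, and finding auxiliary functions by the pigeonhole principle goes back to Thue and Siegel. What seems to be new is to apply this directly to the ring $A$, at points of degree $|G|$, so that one never passes to rational points on a curve attached to $G$.

\section{Preparations}
Theorem \ref{main} is trivial for $n=1$, so let $n\ge2$. All implied constants depend only on $n$. We write
\[
  g(X)=X^n+a_1X^{n-1}+\ldots+a_{n-1}X
  \qquad (a_i\in\zet,\ |a_i|\le H).
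\]
Our first lemma is essentially due to Hilbert (see \cite[\S4.4]{S}).

\begin{lemma}
\label{generic}
For all but $O(H^{n-2})$ of these $g$, the polynomial $g(X)+t$ has Galois group $S_n$ over $\qu(t)$.
\end{lemma}
\begin{proof}
Let $\xi_1,\ldots,\xi_{n-1}$ be the zeros of $g'$. By symmetry, $\prod_{i\ne j}(g(\xi_i)-g(\xi_j))$ is a polynomial in $a_1,\ldots,a_{n-1}$. It is nonzero at $g=X^n-nX$, where the $\xi_i$ are distinct and $g(\xi_i)=(1-n)\xi_i$. So it vanishes for only $O(H^{n-2})$ of our $g$.

For any other $g$, the fibre of $-g:\ce\to\ce$ over each branch point consists of one double point and $n-2$ simple points. The monodromy group is therefore generated by transpositions. It is transitive, because $\ce$ minus a finite set is connected, and so it equals $S_n$. This is the Galois group of $g(X)+t$ over $\ce(t)$, which is a subgroup of the Galois group over $\qu(t)$.
\end{proof}

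For the rest of this section fix $g$ such that $g(X)+t$ has Galois group $S_n$ over $\qu(t)$. Let $x_1,\ldots,x_n$ be its roots in a splitting field, and put
\[
  A=\zet[t,x_1,\ldots,x_n].
\]
Each $x_i$ is a root of $(g(X)+t)/\prod_{j<i}(X-x_j)$, a monic polynomial of degree $n-i+1$ over $\zet[t,x_1,\ldots,x_{i-1}]$. Hence $A$ is spanned over $\zet[t]$ by the $n!$ monomials $x_1^{e_1}\cdots x_n^{e_n}$ with $0\le e_i\le n-i$. We call them $w_1,\ldots,w_{n!}$, and note that their degrees are less than $n^2$. They form a basis, since the splitting field has degree $n!$ over $\qu(t)$. In particular, for $k\ge1$ an element
\begin{equation}
\label{shape}
  P=\sum_{i=1}^{n!}\sum_{j=0}^{k-1}c_{ij}w_it^j \qquad (c_{ij}\in\zet)
\end{equation}
of $A$ is zero only if all $c_{ij}$ are zero.

As $A$ is integral over $\zet[t]$, for each $a\in\zet$ the substitution $t\mapsto a$ extends to a ring homomorphism $\varphi_a:A\to\ce$. We fix one for each $a$. Then $g(X)+a=\prod_i(X-\varphi_a(x_i))$, so
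\[
  R_a=\varphi_a(A)
\]
is the ring generated by the roots of $g+a$. It consists of algebraic integers and is a free $\zet$-module. Its rank is the degree of the splitting field of $g+a$, that is, the order of the Galois group of $g+a$.

\begin{lemma}
\label{zeros}
If $P\ne0$ has the form \eqref{shape}, then $\varphi_a(P)=0$ for only $O(k)$ integers $a$.
\end{lemma}
\begin{proof}
The norm $F=\prod_{\sigma\in S_n}\sigma(P)$ is nonzero. It is given by an integer polynomial in $t,x_1,\ldots,x_n$ of total degree at most $n!(k+n^2)$ which is symmetric in the $x_i$. Up to sign, the elementary symmetric functions of the $x_i$ are $a_1,\ldots,a_{n-1},t$. Thus $F$ lies in $\zet[t]$ and has degree at most $n!(k+n^2)$. Since $P$ divides $F$ in $A$, the equation $\varphi_a(P)=0$ implies $F(a)=0$.
\end{proof}

For a prime $p$ and an integer $a$, define the ideal
\[
  I_{p,a}=\{P\in A:\varphi_a(P)\in pR_a\}.
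\]

\begin{lemma}
\label{ideals}
Let $p$ be a prime. As $a$ runs over the integers with $p\nmid\disc(g+a)$, only $O(p)$ different ideals $I=I_{p,a}$ occur. For such $a$, if $R_a$ has rank $d$, then
\[
  |A/I^r|\le p^{dr(r+1)/2}\qquad(r\ge1).
\]
\end{lemma}
\begin{proof}
The ideal $J=(p,t-a)$ of $A$ is contained in $I$ and depends only on $a$ modulo $p$. The $\mathbf{F}_p$-algebra $A/J$ has dimension $n!$ and is generated by roots of $g+a$. Modulo $p$ this polynomial is squarefree, so it divides $X^q-X$ for some power $q>1$ of $p$. The endomorphism $y\mapsto y^q$ of $A/J$ therefore fixes the generators, and is the identity. So $A/J$ has no nonzero nilpotents, and is a product of at most $n!$ fields. Consequently it has at most $2^{n!}$ ideals, each equal to its own square. This proves the first assertion and shows that $I=J+I^2$.

It follows that $I^j=J^j+I^{j+1}$ for all $j\ge0$. Thus $I^j/I^{j+1}$ is generated as an $A/I$-module by the $j+1$ elements $p^i(t-a)^{j-i}$, where $0\le i\le j$. As $A/I\cong R_a/pR_a$ has $p^d$ elements, we get $|I^j/I^{j+1}|\le p^{d(j+1)}$. Multiplying these bounds for $0\le j<r$ gives the second assertion.
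\end{proof}

\section{Proof of Theorem \ref{main}}
Put $d=|G|$, so that $dm=n!$. The exceptional $g$ in Lemma \ref{generic} contribute $O(H^{n-1})$ to $N_n(H;G)$. Fix any other $g$. There are $O(H^{n-1})$ choices for it, and $g+a$ has a repeated root for at most $n-1$ values of $a$. So it is enough to show that the set
\[
  \mathcal{S}=\{a\in\zet: |a|\le H,\ \disc(g+a)\ne0,\
  g+a \mbox{ has Galois group } G\}
\]
satisfies
\begin{equation}
\label{goal}
  |\mathcal{S}|\ll H^{1/m}\log H.
\end{equation}

We first divide $\mathcal{S}$ into classes. For $a\in\mathcal{S}$, the roots of $g+a$ have modulus at most $H+1\le2H$, whence $0<|\disc(g+a)|\le(4H)^{n^2}$. Consider the first $mn^2$ primes $p$ with
\begin{equation}
\label{prime}
  p^m>4H.
\end{equation}
They are all $O(H^{1/m})$ by Bertrand's postulate, and their product exceeds $(4H)^{n^2}$. For each $a\in\mathcal{S}$ we can therefore choose one of them with $p\nmid\disc(g+a)$. We classify $a$ by the pair $(p,I_{p,a})$. By Lemma \ref{ideals} there are $O(H^{1/m})$ classes, so \eqref{goal} will follow if each class has $O(\log H)$ members.

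Fix a class, with pair $(p,I)$. Let $k$ be the least positive integer with
\begin{equation}
\label{degree}
  2^{k-1}>n!\,k\,(2H)^{n^2},
\end{equation}
so that $k\ll\log H$. Consider the elements \eqref{shape} with
\[
  0\le c_{ij}\le C_j, \qquad\mbox{where } C_j=2^{1-k}p^{mk}H^{-j}.
\]
There are more than $C_j$ choices for $c_{ij}$, so the number of these elements exceeds
\begin{align*}
  \prod_{j=0}^{k-1}C_j^{n!}
  &=\left(p^{mk^2}(4H)^{-k(k-1)/2}\right)^{n!}\\
  &\ge p^{n!\,mk(k+1)/2}\ \ge\ p^{d\,mk(mk+1)/2}\ \ge\ |A/I^{mk}|.
\end{align*}
Here we used in turn \eqref{prime}, the relation $n!=dm$, and Lemma \ref{ideals}. By the pigeonhole principle, two of the elements are congruent modulo $I^{mk}$. Their difference is a nonzero $P\in I^{mk}$ of the form \eqref{shape} with $|c_{ij}|\le C_j$.

Now let $a$ be any member of the class. Since $\varphi_a(I)=pR_a$, the number
\[
  \beta=p^{-mk}\varphi_a(P)=p^{-mk}\sum_{i,j}c_{ij}\varphi_a(w_i)a^j
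\]
lies in $R_a$, and so is an algebraic integer. Every conjugate of $\varphi_a(w_i)$ is a product of fewer than $n^2$ roots of $g+a$, and $|c_{ij}a^j|\le2^{1-k}p^{mk}$. Hence by \eqref{degree} every conjugate of $\beta$ has modulus at most
\[
  n!\,k\,2^{1-k}(2H)^{n^2}<1.
\]
The norm of $\beta$ is then a rational integer of modulus less than $1$, which forces $\beta=0$. Thus $\varphi_a(P)=0$ throughout the class, and by Lemma \ref{zeros} the class has $O(k)=O(\log H)$ members. This establishes \eqref{goal}, and with it Theorem \ref{main}. \qed

\end{document}
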